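\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Remark}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathbb B}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{The Determinant of the Laplacian on Mandelstam Diagrams:\\ a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
Hillairet, Kalvin and Kokotov expressed the relative determinant of the Laplacian on a Mandelstam diagram through the Bergman tau-function. We give a short proof of their formula in every genus. The variation of the determinant is read off from the orthogonal projection onto exact one-forms, which is conformally invariant and sees neither the cylindrical ends nor the conical points. The variation of the tau-function is read off from three terms of the Laurent expansion of a Cauchy kernel. We use no gluing formula for determinants, no anomaly formula, and no previously computed determinant. The proof also covers differentials with multiple zeros.

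\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g$. Let $\omega$ be a meromorphic one-form on $X$ with $n\geq2$ simple poles, real residues $\alpha_1,\dots,\alpha_n$ and purely imaginary periods, so that $\Re\omega=dx$ for a single-valued function $x$. The complement $\M$ of the poles, with the flat metric $|\omega|^2$, is a {\it Mandelstam diagram} \cite{GW}. It has a cylindrical end of circumference $2\pi|\alpha_k|$ at each pole and a conical point at each zero.

For fixed residues, the diagrams with simple zeros are described by their {\it moduli}: the circumferences and twist angles of the interior cylinders, and the values of $x$ at the zeros. One usually places the first zero at $x=0$. We regard the additive constant in $x$ as one more modulus.

The Laplacian $\Delta$ on $\M$ has continuous spectrum, and its determinant is defined relative to the Laplacian $\mathring\Delta$ on a fixed diagram with the same ends \cite{Mu}. The main result of Hillairet, Kalvin and Kokotov \cite{HKK} is
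\begin{equation}\label{main}
\det(\Delta,\mathring\Delta)=C\,\det\Im\B\;|\tau|^2 .
\end{equation}
Here $\B$ is the period matrix of $X$, the constant $C$ is independent of the moduli, and $\tau$ is an explicit product of theta-functions and prime forms, recalled in Section~\ref{sTau}. Non-spectral definitions of such determinants had been studied in \cite{DP,So}. The aim of this paper is a simpler proof of \eqref{main}.

The proof in \cite{HKK} continues the resolvent through the bottom of the continuous spectrum and deduces a gluing formula, of the kind found for smooth manifolds in \cite{LP,MM}. This reduces the problem to a compact surface, on which one varies the resolvent kernel, then the eigenvalues, and then the zeta-function. Finally one differentiates $\tau$ factor by factor. The preprint of \cite{HKK} does this for $g=1$ and refers to the long computation of Kokotov and Korotkin \cite{KK} for higher genus; see also \cite{KaK}. Resolvents and eigenvalues are varied in the same way in the recent work \cite{KKN} on truncated diagrams. Another possible route to \eqref{main} combines a gluing formula with Kalvin's conical anomaly formula \cite{Ka}, but it has to import an explicit determinant on a compact surface from \cite{KK} or \cite{Fay92}.

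We also compare the variations of the two sides of \eqref{main}, but we compute both directly. We realize a variation of moduli as an area-preserving deformation supported away from the zeros and poles, so that all moduli are treated at once.

The variation of the determinant is then governed by $\int_0^\infty d\,e^{-t\Delta}d^*\,dt$. Although $\Delta$ has no bounded inverse, this integral is just the projection onto exact one-forms. It is the same operator as on the compact surface $X$, and its kernel is classical (Section~\ref{sVar}).

Next we write $|\tau|^{3/2}$ in terms of $g+1$ auxiliary points. Its variation turns out to be a Laurent coefficient of a kernel that can be written in two ways. The two expressions give the required formula up to an exact form, which integrates to zero (Section~\ref{sTau}). Neither the vector of Riemann constants nor the Wronskian is ever differentiated.

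Several ideas come from earlier work. On smooth compact surfaces it is classical that the variation of the determinant is given by a regularized second derivative of the Green function \cite{ZT,Fay92}. The identities of Lemma~\ref{lId} are forms of the bosonization identities of \cite{Fay73,Fay92,VV}, and our use of them is the stress-tensor argument of conformal field theory \cite{VV}, carried out in the flat parameter. The long-time estimate in the Appendix, needed only to define the determinant, is a finite-dimensional version of the argument in \cite{Ca,HKK}. All of these steps are proved below, from standard elliptic theory and the basic properties of theta-functions.

\section{Relative determinant}

\subsection{Local estimates}

Write $(\omega)=\sum_m d_mD_m$, where $d_m=-1$ at the poles and $d_m\geq1$ at the zeros, and put $\M'=X\setminus\{D_m\}$. On $\M'$ we use the {\it flat} parameters $z=\int\omega$, $\Re z=x$, and the area form $dA$. At a zero and at a pole we use the {\it distinguished} parameters
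$$\zeta=(z-z(D_m))^{1/(d_m+1)}\qquad\text{and}\qquad \zeta=e^{z/\alpha_k}.$$
They are determined up to unimodular factors, and $\omega$ is a moduli independent multiple of $\zeta^{d_m}d\zeta$. All differentials are evaluated in these parameters and treated as functions.

The operator $\Delta$ is the Friedrichs extension of $-4\partial_z\partial_{\bar z}$ from $C_0^\infty(\M')$. We write $H_t$ for its heat kernel and $\|\cdot\|$ for the $L^2$ norm. We need two standard facts, both locally uniform in the moduli.

{\bf Elliptic estimates.} For every compact $\mathcal K\subset\M$ and every $k$ there is $N$ such that
\begin{equation}\label{ell}
\|u\|_{C^k(\mathcal K)}\leq C\|(1+\Delta)^Nu\|,\qquad
\|du\|_{C^k(\mathcal K)}\leq C\|(1+\Delta)^N\Delta^{1/2}u\|.
\end{equation}
Conical points cause no trouble, since there $\Delta u=f$ reads $-4u_{\zeta\bar\zeta}=|\omega/d\zeta|^2f$. For the second estimate, apply the interior estimate to $u$ minus its local mean, and use the Poincar\'e inequality and $\|du\|=\|\Delta^{1/2}u\|$.

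Let $V$ be a function in $C_0^\infty(\M)$ or a differential operator with coefficients in $C_0^\infty(\M')$. By \eqref{ell}, $Ve^{-t\Delta}$ and $e^{-t\Delta}V$ are trace class, with trace norms locally bounded in $t>0$.

{\bf Locality.} Suppose that a ball of radius $\rho\geq\rho_0>0$ in $\M$ is isometric to a ball in another diagram, a cone or the plane. Then on the concentric ball of radius $\rho/2$ the two heat kernels differ by $O(e^{-\delta\rho^2/t})$ for $t\leq1$, with some $\delta>0$, and so do their derivatives. Indeed, following \cite{CGT}, write
$$e^{-t\Delta}=(4\pi t)^{-1/2}\int_{\mathbb R}e^{-r^2/4t}\cos(r\Delta^{1/2})\,dr$$
and split off smoothly the part with $|r|<\rho/2$. By finite propagation speed it is the same on both surfaces. The remainder, multiplied by any power of $1+\Delta$, has norm $O(e^{-\delta\rho^2/t})$, so \eqref{ell} applies in both variables.

\subsection{Relative zeta function}

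Let $\mathring\M$ be a fixed diagram, or a disjoint union of diagrams, with the same ends as $\M$. Identify $L^2(\M)$ with $L^2(\mathring\M)$ by a unitary map which, for large $|x|$, comes from an isometry of the ends preserving $x$.

\begin{lem}\label{lEx}
The operator $e^{-t\Delta}-e^{-t\mathring\Delta}$ is trace class. Its trace $\Phi(t)$ does not depend on the identification, and
$$\Phi(t)=c_0+O(e^{-\delta/t})\ \ (t\to0),\qquad \Phi(t)=c_\infty+O(t^{-1/2})\ \ (t\to\infty),$$
where $c_0$ and $c_\infty$ are moduli independent.
\end{lem}

The proof is in the Appendix. As in \cite{Mu,HKK}, put
$$\zeta(s;\Delta,\mathring\Delta)=\frac1{\Gamma(s)}\Big(\int_0^1+\int_1^\infty\Big)t^{s-1}\Phi(t)\,dt,\qquad
\det(\Delta,\mathring\Delta)=e^{-\zeta'(0;\Delta,\mathring\Delta)},$$
where each integral is continued analytically to a neighbourhood of $s=0$. For two values of the moduli the constants $c_0$ and $c_\infty$ cancel, so
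\begin{equation}\label{diff}
\log\det(\Delta_1,\mathring\Delta)-\log\det(\Delta_0,\mathring\Delta)
=-\int_0^\infty\big(\Phi_1(t)-\Phi_0(t)\big)\frac{dt}t .
\end{equation}

\section{Variational formulas}\label{sVar}

\subsection{Deformations of a diagram}

Consider a family of diagrams depending smoothly on a real parameter $\epsilon$, with fixed $\alpha_k$ and $d_m$. A dot denotes $\partial_\epsilon$. Locally in $\epsilon$, identify the surfaces by diffeomorphisms that preserve the distinguished parameters near the points $D_m$. Then $\omega$ becomes a family of closed one-forms on a fixed surface, independent of $\epsilon$ on a neighbourhood $\mathcal O$ of the $D_m$. Near the poles $x=\alpha_k\log|\zeta|$ is also independent of $\epsilon$.

By Stokes' theorem every level set of $x$ has length $\pi\sum|\alpha_k|$. Hence the area of $\{|x|<R\}$ does not depend on $\epsilon$. By Moser's argument \cite{Mo}, after an isotopy with compact support in $\M'$ (and shrinking $\mathcal O$) we may assume that $dA$ itself does not depend on $\epsilon$. Thus
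\begin{equation}\label{def}
\dot\omega=a\,dz+\mu\,d\bar z,\qquad d\dot\omega=0,\qquad \Re a=0,\qquad \dot\omega=0\ \text{on }\mathcal O .
\end{equation}
For a function $f$ on $\M'$ put
$$\br f=-\frac1{2\pi i}\int_X\dot\omega\wedge f\omega=-\frac1\pi\int_X\mu f\,dA .$$
If $J$ is a meromorphic function on $X$ with poles in $\mathcal O$, then Stokes' theorem gives
\begin{equation}\label{exact}
\br{\partial_zJ}=-\frac1{2\pi i}\int_X\dot\omega\wedge dJ=0 .
\end{equation}

\subsection{Variation of the basic holomorphic objects}

Fix a canonical basis of cycles $a_j,b_j$. Let $v=(v_1,\dots,v_g)$ be the normalized holomorphic differentials, $Y=\Im\B$, $\Theta$ the theta-function and $E$ the prime form; see \cite{Fay73}. Points are lifted to the universal cover when necessary. In genus zero $\Theta=1$, and empty determinants equal $1$.

The canonical bidifferential $W(u,w)=\partial_u\partial_w\log E(u,w)$ and the Bergman projective connection $S_B$ satisfy, for $u=z+h/2$ and $w=z-h/2$,
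\begin{equation}\label{EW}
E(u,w)=h\Big(1-\frac{S_B(z)}{12}h^2+O(h^4)\Big),\qquad W(u,w)=\frac1{h^2}+\frac{S_B(z)}6+O(h^2).
\end{equation}
The differential $\Omega_{PQ}=d\log\big(E(\cdot,P)/E(\cdot,Q)\big)$ has residues $1$ at $P$ and $-1$ at $Q$, and its $a$-periods lie in $2\pi i\mathbb Z$. It is unchanged when $P$ goes round $a_k$ and gains $2\pi iv_k$ when $P$ goes round $b_k$. With $\beta(e)=\pi\,\Im e\cdot Y^{-1}\Im e$, the quantities
$$\|\Theta\|(e)=|\Theta(e)|\,e^{-\beta(e)},\qquad \|E\|(P,Q)=|E(P,Q)|\,e^{-\beta(\int_Q^Pv)}$$
are single-valued on the Jacobian and on $X\times X$.

The following are Rauch's classical formulas; cf.\ \cite{Fay92,KK}.

\begin{lem}\label{lRauch}
For fixed $P,Q\in\mathcal O$,
\begin{align*}
\dot\B_{jk}&=2\pi i\br{v_jv_k}, & \partial_\epsilon\textstyle\int_Q^Pv_j&=\br{v_j\Omega_{PQ}},\\
\dot v_j(P)&=\br{v_jW(\cdot,P)}, & \partial_\epsilon\log E(P,Q)&=-\tfrac12\br{\Omega_{PQ}^2}.
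\end{align*}
\end{lem}

\begin{proof}
Let $\eta$ be $v_j$ or $\Omega_{P'Q'}$ with $P',Q'\in\mathcal O$. Then $\dot\eta$ is a smooth closed one-form on $X$ with zero $a$-periods and $(0,1)$-part $\mu\eta\,d\bar z$. By the Cauchy--Pompeiu formula, $\int_Q^P\dot\eta-\br{\eta\,\Omega_{PQ}}$ is holomorphic in $P$ on the universal cover. It is therefore an Abelian integral of the first kind with zero $a$-periods. It vanishes at $P=Q$, so it is zero.

For $\eta=v_j$ this gives the first three formulas: take $P=Q+b_k$ for the first and differentiate in $P$ for the third. For $\eta=\Omega_{P'Q'}$ it reads
$$\partial_\epsilon\log\frac{E(P,P')E(Q,Q')}{E(P,Q')E(Q,P')}=\br{\Omega_{PQ}\Omega_{P'Q'}},$$
and the limit $P'\to P$, $Q'\to Q$ gives the fourth.
\end{proof}

\subsection{Variation of the determinant}

\begin{thm}\label{tDet}
Along every family as above,
$$\partial_\epsilon\log\frac{\det(\Delta,\mathring\Delta)}{\det\Im\B}=-\frac13\Re\br{S_B}.$$
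\end{thm}

The proof rests on one lemma about the kernel $\kappa_t(z,w)=\partial_z\partial_wH_t(z,w)$.

\begin{lem}\label{lKey}
The integral $\int_0^\infty|\kappa_t(z,z)|\,dt$ is bounded locally uniformly in $z\in\M'$ and in $\epsilon$, and
\begin{equation}\label{key}
\int_0^\infty\kappa_t(z,z)\,dt=-\frac1{24\pi}S_B(z)+\frac14\,v(z)\cdot Y^{-1}v(z).
\end{equation}
\end{lem}

\begin{proof}
Let $z,w$ lie in a small closed flat disc. For the plane, the kernel $\kappa_t$ is
$$\kappa^0_t(z,w)=-\frac{(\bar z-\bar w)^2}{64\pi t^3}e^{-|z-w|^2/4t},\qquad
\int_0^\infty\kappa_t^0\,dt=-\frac1{4\pi(z-w)^2}\quad(z\neq w).$$
It vanishes on the diagonal, and by locality $\kappa_t-\kappa^0_t=O(e^{-\delta/t})$ for $t\leq1$.

For large $t$, note that $\ker\Delta=0$. By the second estimate in \eqref{ell}, the functional $f\mapsto\partial_z(\Delta^{-1/2}e^{-\Delta/2}f)(z)$ is bounded on $L^2$ and norm continuous in $z$. Hence $\partial_zH_{1/2}(z,\cdot)=\Delta^{1/2}\phi_z$, with $\phi_z\in L^2$ continuous in $z$. For $t\geq1$ the kernel $\kappa_t(z,w)$ is the integral of the product of $\Delta^{1/2}e^{-(t-1)\Delta/2}\phi_z$ and $\Delta^{1/2}e^{-(t-1)\Delta/2}\phi_w$. The Cauchy--Schwarz inequality and the spectral theorem give
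$$\int_T^\infty|\kappa_t(z,w)|\,dt\leq\|e^{-(T-1)\Delta/2}\phi_z\|\,\|e^{-(T-1)\Delta/2}\phi_w\|,\qquad T\geq1 .$$
Taking $T=1$ proves the first assertion. As $T\to\infty$ the right side tends to zero uniformly in $z,w$. So $\int_0^\infty(\kappa_t-\kappa_t^0)\,dt$ is continuous in $(z,w)$, and it suffices to compute it off the diagonal.

The form $d_zd_wH_t$ is the kernel of the operator $d\,e^{-t\Delta}d^*$ on one-forms. With the polar decomposition $d=U\Delta^{1/2}$,
$$\int_0^Td\,e^{-t\Delta}d^*\,dt=U(1-e^{-T\Delta})U^*\longrightarrow UU^*\quad\text{strongly}.$$
The limit is the orthogonal projection onto the closure of $dC_0^\infty(\M')$. The $L^2$ norm of a one-form is conformally invariant and points have zero capacity, so this is also the closure of $dC^\infty(X)$. Therefore $UU^*$ has the kernel $d_zd_wG$, where $G$ is the Green function of any smooth conformal metric on $X$.

Now $G+\frac1{2\pi}\log\|E\|$ is smooth, and its Laplacian in $z$ does not depend on $w$. So it is a function of $z$ plus a function of $w$. Thus, for $z\neq w$,
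$$\int_0^\infty\kappa_t(z,w)\,dt=-\frac1{2\pi}\partial_z\partial_w\log\|E\|=-\frac1{4\pi}W(z,w)+\frac14\,v(z)\cdot Y^{-1}v(w).$$
Subtract $\int_0^\infty\kappa_t^0\,dt$, let $w\to z$ and use \eqref{EW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tDet}]
All the operators $\Delta_\epsilon$ act in the same space $L^2(dA)$. By \eqref{def} the vector field $\partial_z$ has derivative $-a\partial_z-\bar\mu\partial_{\bar z}$, with $\Re a=0$. So for real $u$ the Dirichlet integral $4\int|u_z|^2dA$ has derivative $-8\Re\int\mu u_z^2\,dA$. That is, $\dot\Delta=4(\partial_z\mu\partial_z+\partial_{\bar z}\bar\mu\partial_{\bar z})$.

In Duhamel's formula
$$e^{-t\Delta_{\epsilon'}}-e^{-t\Delta_\epsilon}=-\int_0^te^{-s\Delta_{\epsilon'}}(\Delta_{\epsilon'}-\Delta_\epsilon)e^{-(t-s)\Delta_\epsilon}\,ds$$
one of $s$, $t-s$ is at least $t/2$. By \eqref{ell}, the integrand therefore has trace norm $O(|\epsilon'-\epsilon|)$, uniformly in $s$. Take the trace, divide by $\epsilon'-\epsilon$ and pass to the limit:
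$$-\frac1t\dot\Phi(t)=\Tr(\dot\Delta e^{-t\Delta})=-8\Re\int\mu(z)\kappa_t(z,z)\,dA=8\pi\Re\br{\kappa_t(z,z)} .$$
Insert this in \eqref{diff}. By Lemma~\ref{lKey} we may interchange the integrations in $t$, $\epsilon$ and $z$, and we obtain
$$\partial_\epsilon\log\det(\Delta,\mathring\Delta)=-\tfrac13\Re\br{S_B}+2\pi\Re\br{v\cdot Y^{-1}v}.$$
By Lemma~\ref{lRauch} the last term equals $\Tr(Y^{-1}\Im\dot\B)=\partial_\epsilon\log\det Y$.
\end{proof}

\section{Bergman tau-function and the explicit formula}\label{sTau}

Let $\A$ be the Abel map and $K^P$ the vector of Riemann constants, both with base point $P$. Define ${\bf r},{\bf q}\in\mathbb Z^g$ by
$$\A((\omega))+2K^P+\B{\bf r}+{\bf q}=0 .$$
The function $\tau$ of \cite{HKK} is the following. Only its modulus matters.

{\bf Genus zero.} $\quad\tau^{12}=\omega(P)^{-2}\prod_mW(D_m,P)^{-d_m}$.

{\bf Genus one.} $\quad\tau^{12}=\Theta_1'(0\,|\,\B)^8\prod_mv(D_m)^{-d_m}$, where $\Theta_1$ is the odd Jacobi theta-function.

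{\bf Genus $g\geq2$.}
$$\tau=\mathcal F^{2/3}e^{-\frac{\pi i}6{\bf r}\cdot\B{\bf r}}\prod_{m<l}E(D_m,D_l)^{d_md_l/6},$$
$$\mathcal F=\omega(P)^{\frac{g-1}2}e^{-\pi i{\bf r}\cdot K^P}\,\mathcal C(P)\prod_mE(P,D_m)^{\frac{(1-g)d_m}2},\qquad
\mathcal C(P)=\frac{\partial_h^g\,\Theta(K^P+hv(P))|_{h=0}}{\mathcal W(P)},$$
where $\mathcal W$ is the Wronskian of $v_1,\dots,v_g$.

\begin{thm}\label{tTau}
Along every family as in Section~\ref{sVar},\ \ $\partial_\epsilon\log|\tau|^2=-\frac13\Re\br{S_B}$.
\end{thm}

Before the proof we replace the three definitions by a single expression.

\subsection{One expression for all genera}

We use Riemann's theorem in the following form \cite{Fay73}, with congruences taken modulo periods.
\begin{itemize}
\item For $\deg\xi=g-1$, one has $\Theta(K^P+\A(\xi))=0$ if and only if $h^0(\xi)>0$.
\item If $u\mapsto\Theta(\A(u)-e)$ is not identically zero, its divisor $\xi_1$ has degree $g$ and $\A(\xi_1)+K^P\equiv e$.
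\item A divisor of degree $2g-2$ is canonical if and only if its Abel image is $\equiv-2K^P$.
\end{itemize}

Let $\vartheta$ be the theta-function with characteristic $[-{\bf r}/2,-{\bf q}/2]$. For a divisor $\xi$ of degree $g-1$ supported in $\M'$, with multiplicities $\pm1$, put
$$F=\xi-\tfrac12(\omega)=\sum_ac_aZ_a,\qquad \Psi(\xi)=\vartheta(\A(F))\prod_{a<b}E(Z_a,Z_b)^{c_ac_b}.$$
Locally $\Psi$ is defined up to a constant unimodular factor. By the definition of $\vartheta$,
\begin{equation}\label{char}
\vartheta(\A(F))=e^{-\frac{\pi i}4{\bf r}\cdot\B{\bf r}-\pi i{\bf r}\cdot e}\,\Theta(e),\qquad e=K^P+\A(\xi).
\end{equation}
Since $\sum c_a=0$, every quadratic form $\mathsf Q$ satisfies
\begin{equation}\label{quad}
\sum_{a<b}c_ac_b\,\mathsf Q(e_a-e_b)=-\mathsf Q\Big(\sum_ac_ae_a\Big).
\end{equation}
Taking $\mathsf Q=\beta$ and using \eqref{char}, we get
$$|\Psi(\xi)|=\|\Theta\|(e)\prod_{a<b}\|E\|(Z_a,Z_b)^{c_ac_b}.$$
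Hence $|\Psi|$ depends neither on $P$ nor on the lifts of the points.

From now on $\xi=Q_1+\dots+Q_g-Q_0$, where the $Q_j\in\M'$ are distinct and $\det v_i(Q_j)\neq0$ (here and below $1\leq i,j\leq g$). Then $h^0(\xi)=0$ by Riemann--Roch, so $\Psi(\xi)\neq0$. Let $\lambda_j$ be the holomorphic differentials with $\lambda_j(Q_i)=\delta_{ij}$, and let $\Omega=\sum_ac_a\,d\log E(\cdot,Z_a)$.

\begin{lem}\label{lId}
The number $\mathcal Z=|\Psi(\xi)/\det v_i(Q_j)|$ does not depend on $Q_0,\dots,Q_g$. Moreover,
\begin{equation}\label{kernel}
\frac{\vartheta\big(\A(F)+\int_w^uv\big)}{\vartheta(\A(F))\,E(u,w)}\exp\int_w^u\Omega
=\Omega_{wQ_0}(u)-\sum_j\lambda_j(u)\,\Omega_{wQ_0}(Q_j).
\end{equation}
\end{lem}

\begin{proof}
Consider $\Psi(\xi_0+u)\,\omega(u)$ as a multivalued differential in $u$, with $\xi_0$ fixed of degree $g-2$, and suppose it is not identically zero. At $D_m$ the prime forms contribute $\zeta^{-d_m/2}$. Their product is a half-differential in $u$, so evaluating it in the flat parameter contributes another $\zeta^{-d_m/2}$. Both factors cancel against $\omega$.

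The divisor of our differential is therefore $\xi_0+\xi_1$, where $\xi_1$ is the divisor of the theta factor. By Riemann's theorem it is canonical. Divide by a meromorphic differential with this divisor. The quotient has no zeros or poles and has single-valued modulus, so it is constant. Thus $\Psi(\xi_0+u)\,\omega(u)$ is single-valued.

The left side of \eqref{kernel} is a branch of $\Psi(\xi+u-w)/\Psi(\xi)$. Hence both sides are differentials in $u$ with at most simple poles at $w$ and $Q_0$, residue $1$ at $w$, and zeros at $Q_1,\dots,Q_g$. Such a differential is unique, which proves \eqref{kernel}.

In the variable $Q_j$, $j\geq1$, the differential $\Psi(\xi)\,\omega(Q_j)$ has at most one simple pole, so it is holomorphic. It vanishes at the other $Q_i$, $i\geq1$, and is therefore proportional to $\det v_i(Q_j)$.

In the variable $Q_0$ the two factors at $D_m$ are $\zeta^{d_m/2}$ and $\zeta^{-d_m/2}$. The $g$ zeros of the theta factor are $Q_1,\dots,Q_g$, and they cancel the poles. So $\log|\Psi|$ is harmonic on $X$, hence constant.
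\end{proof}

\begin{lem}\label{lTau}
$\mathcal Z=c\,|\tau|^{3/2}$, where $c>0$ is moduli independent.
\end{lem}

\begin{proof}
Below, $c$ denotes various moduli independent constants. Put
$$\sigma(P)=\Big|\omega(P)\prod_mE(P,D_m)^{-d_m}\Big|^{1/2},\qquad \mathcal N=\prod_{m<l}|E(D_m,D_l)|^{d_md_l}.$$
The density $\sigma$ has no zeros or poles, and
\begin{equation}\label{Z}
\mathcal Z=\left|\frac{\vartheta(\A(F))\prod_{i<j}E(Q_i,Q_j)}{\det v_i(Q_j)\,\prod_jE(Q_j,Q_0)}\right|\frac{\prod_j\sigma(Q_j)}{\sigma(Q_0)}\,\mathcal N^{1/4}.
\end{equation}
In the distinguished parameter $\sigma(D_m)^2=c\prod_{l\neq m}|E(D_m,D_l)|^{-d_l}$, whence
\begin{equation}\label{N}
\mathcal N=c\prod_m\sigma(D_m)^{-d_m}.
\end{equation}

For $g=0$, $\log\sigma$ is a harmonic function on $X$, so $\sigma$ is constant. Then $\mathcal N=c\sigma^2$ and $\mathcal Z^8=c\sigma^{-4}$. Since $W=E^{-2}$, we also have $|\tau|^{12}=\sigma^{-4}$.

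For $g=1$, choose the lift of one pole so that $\A((\omega))=0$, and take $K^P=(1+\B)/2$. Then $\vartheta=\pm\Theta_1$. The formula $E(P,Q)=\Theta_1(\int_Q^Pv)\big/\big(\Theta_1'(0)\sqrt{v(P)v(Q)}\big)$ shows that $\sigma^2/|v|$ is constant on $X$. So \eqref{Z} gives $\mathcal Z=|\Theta_1'(0)|\,\mathcal N^{1/4}$, and \eqref{N} gives $\mathcal N^2=c\prod|v(D_m)|^{-d_m}$. Thus $\mathcal Z^8=c|\tau|^{12}$.

For $g\geq2$, take $P\in\M'$ with $\mathcal W(P)\neq0$. Define $s_1,\dots,s_g$ by $\prod_j(1+s_jt)=\sum_{k=0}^gt^k/k!$. These numbers are distinct, $\prod s_j=1/g!$, $\sum s_j=1$, and $\sum s_j^k=0$ for $2\leq k\leq g$. Put $Q_0=P$ and $z(Q_j)=z(P)+hs_j$. As $h\to0$,
$$\A(\xi)=hv(P)+O(h^{g+1}),\qquad \prod_jE(Q_j,P)\sim\frac{h^g}{g!},\qquad
\left|\frac{\prod_{i<j}E(Q_i,Q_j)}{\det v_i(Q_j)}\right|\to\frac c{|\mathcal W(P)|}.$$
Since \eqref{Z} does not depend on $h$, it follows from \eqref{char} that $\Theta(K^P+hv(P))=O(h^g)$. The limit of \eqref{Z} is then
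$$\mathcal Z=c\,\big|e^{-\frac{\pi i}4{\bf r}\cdot\B{\bf r}-\pi i{\bf r}\cdot K^P}\mathcal C(P)\big|\,\sigma(P)^{g-1}\mathcal N^{1/4}=c\,|\tau|^{3/2}.$$
In particular $|\tau|$ does not depend on $P$.
\end{proof}

\subsection{Variation of the tau-function}

\begin{proof}[Proof of Theorem~\ref{tTau}]
Take $Q_0,\dots,Q_g\in\mathcal O$ independent of $\epsilon$. Let $\partial_v=\sum_jv_j(z)\partial_j$, evaluate $\vartheta$ and its derivatives at $\A(F)$, and put
$$J(z)=\frac{\partial_v\vartheta}\vartheta+\Omega,\qquad
T(z)=\frac{\partial_v^2\vartheta}{2\vartheta}+\frac{\partial_v\vartheta}\vartheta\,\Omega+\frac{\Omega^2}2 .$$
Then $J$ is a meromorphic function on $X$ with poles in $\mathcal O$.

The function $\log\Psi$ depends on $\epsilon$ through $\B$, $\A(F)$ and the prime forms. By Lemma~\ref{lRauch} these contribute the brackets of the three terms of $T$, in that order. For the first term we use the heat equation, which says that $\dot\B$ changes $\vartheta$ at the rate $\frac1{4\pi i}\sum\dot\B_{jk}\partial_j\partial_k\vartheta$. For the third we use \eqref{quad}. Lemma~\ref{lRauch} also gives the derivative of $\det v_i(Q_j)$. Altogether,
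\begin{equation}\label{dZ}
\partial_\epsilon\log\mathcal Z=\Re\br{T-L},\qquad L(z)=\sum_j\lambda_j(z)W(Q_j,z).
\end{equation}

Let $\Lambda(u,w)$ be either side of \eqref{kernel} minus $1/(u-w)$. For $u=z+h/2$ and $w=z-h/2$ we have $\int_w^uv=hv(z)+O(h^3)$, and likewise for $\Omega$. So the left side of \eqref{kernel} and \eqref{EW} give
$$\Lambda(z+h/2,z-h/2)=J+h\Big(T+\frac{S_B}{12}\Big)+O(h^2).$$
Hence, on the diagonal,
$$\Lambda_u+\Lambda_w=\partial_zJ,\qquad \Lambda_u-\Lambda_w=2T+\frac{S_B}6 .$$
Since $\partial_w\Omega_{wQ_0}=W(\cdot,w)$, the right side of \eqref{kernel} gives $\Lambda_w=S_B/6-L$ on the diagonal. Eliminating $\Lambda_u$ and $\Lambda_w$, we find
$$T-L=-\tfrac14S_B+\tfrac12\partial_zJ .$$
By \eqref{exact} and \eqref{dZ}, $\partial_\epsilon\log\mathcal Z=-\frac14\Re\br{S_B}$. By Lemma~\ref{lTau}, $|\tau|^2$ is a constant multiple of $\mathcal Z^{4/3}$.
\end{proof}

Theorems~\ref{tDet} and~\ref{tTau} have the same right-hand side, and the main result follows.

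\begin{cor}
In every genus,
$$\det(\Delta,\mathring\Delta)=C\,\det\Im\B\;|\tau|^2,$$
where $C$ is constant along every smooth family of Mandelstam diagrams with fixed residues and fixed orders of zeros. In particular, for simple zeros $C$ is independent of the moduli.
\end{cor}

\begin{Remark}\rm
For a twist one can take $\dot\omega=i\,d\chi$, where $\chi(x)$ rises from $0$ to $1$ across an interior cylinder. Then $\br{S_B}=-\frac1{2\pi}\oint S_B\,dz$ over a cross-section, and Theorem~\ref{tDet} becomes, up to the choice of orientation, the corresponding equation of \cite{HKK}.
\end{Remark}

\appendix
\section{Appendix. Proof of Lemma~\ref{lEx}}

Take $R$ so large that the conical points of both surfaces lie in $\{|x|<R\}$ and the regions $\{|x|\geq R\}$ are identified.

{\bf Trace class.} Let $\chi(x)$ be smooth, equal to $0$ for $|x|\leq R$ and to $1$ for $|x|\geq R+1$. Then
$$e^{-t\Delta}-e^{-t\mathring\Delta}=e^{-t\Delta}(1-\chi)-(1-\chi)e^{-t\mathring\Delta}-\int_0^te^{-s\Delta}[\Delta,\chi]e^{-(t-s)\mathring\Delta}\,ds .$$
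Each term is trace class by \eqref{ell}, with trace norm locally bounded in $t$. Consequently $\Phi(t)$ is the limit, as $R'\to\infty$, of the difference of the integrals of $H_t(p,p)$ and $\mathring H_t(p,p)$ over $\{|x|<R'\}$. This does not involve the identification.

{\bf Small $t$.} By locality, the region $|x|>R+1$ contributes $O(e^{-\delta/t})$ to this difference. Elsewhere, with the same error, we may replace each heat kernel by $(4\pi t)^{-1}$ or, near a conical point, by the heat kernel of the cone. By scaling, the latter equals $(4\pi t)^{-1}+t^{-1}f(r/\sqrt t)$ at distance $r$ from the vertex. Here $f$ is bounded and, by locality, has Gaussian decay. The two areas are equal, so the terms $(4\pi t)^{-1}$ cancel. Each conical point contributes a constant depending only on its angle, plus $O(e^{-\delta/t})$.

{\bf Large $t$.} Let $\ell(u)\in\mathbb C^n$ be the vector of means of $u$ over the $n$ circles $|x|=R$. Let $\Delta^\flat$ be the operator of the Dirichlet integral restricted to $\ker\ell$. Write $L^2=\mathcal H_0\oplus\mathcal H_1$, where $\mathcal H_0$ consists of the functions that vanish for $|x|<R$ and depend only on $x$ in each end. This splitting reduces $\Delta^\flat$. On $\mathcal H_0$ we get $n$ Dirichlet Laplacians on half-lines, the same for $\M$ and $\mathring\M$. On $\mathcal H_1$ we have $\Delta^\flat\geq c>0$, by the Poincar\'e inequality.

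For $\lambda>0$ let $u_k$ minimize $\|du\|^2+\lambda\|u\|^2$ subject to $\ell_j(u)=\delta_{jk}$. Let $N(\lambda)$ be the Gram matrix of $u_1,\dots,u_n$ for this norm. The $u_k$ span the orthogonal complement of $\ker\ell$, which gives Krein's formula
$$\mathcal R(\lambda):=(\Delta+\lambda)^{-1}-(\Delta^\flat+\lambda)^{-1}=\sum_{j,k}(N^{-1})_{jk}(\,\cdot\,,u_k)\,u_j .$$
Since $\partial_\lambda u_k\in\ker\ell$, we have $N'_{jk}=(u_j,u_k)$. Hence $\Tr\mathcal R=(\log\det N)'$.

Minimizing separately over the components in $\mathcal H_0$ and $\mathcal H_1$ gives
$$N(\lambda)=2\pi\sqrt\lambda\,\operatorname{diag}|\alpha_k|+N_1(\lambda),$$
where $N_1$ is holomorphic for $|\lambda|<c$ because of the gap. The matrix $N_1(0)$ is nonnegative. Its kernel comes from the locally constant functions on $\{|x|<R\}$, so its dimension is the number $\nu$ of components of the surface. Thus $\det N=\lambda^{\nu/2}\varphi(\sqrt\lambda)$, with $\varphi$ holomorphic and nonzero at $0$.

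Also $\mathcal R(\lambda)$ has rank at most $n$, so its trace norm is $O(1/|\lambda|)$ for $|\arg\lambda|\leq3\pi/4$. Throughout this sector we therefore have
$$\Tr\mathcal R(\lambda)=\frac\nu{2\lambda}+O(|\lambda|^{-1/2}).$$
Integrate $e^{t\lambda}\mathcal R(\lambda)/2\pi i$ over the rays $\arg\lambda=\pm3\pi/4$ joined by the arc $|\lambda|=1/t$. We find that $e^{-t\Delta}-e^{-t\Delta^\flat}$ has bounded trace norm and has trace $\nu/2+O(t^{-1/2})$. The same holds on $\mathring\M$, with $\mathring\nu$ components.

It remains to consider $e^{-t\Delta^\flat}-e^{-t\mathring\Delta^\flat}$. It vanishes on $\mathcal H_0$, and by the above its trace norm is bounded for $t\in[1,2]$. Write $t=ms$ with $m\in\mathbb N$ and $s\in[1,2]$, and telescope the difference of the $m$-th powers on $\mathcal H_1$. The gap then bounds the trace norm by $Cme^{-c(m-1)}$. This proves the lemma, with $c_\infty=(1-\mathring\nu)/2$. \qed

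\end{document}
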